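\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\vspace{2ex}\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\vspace{4ex}\noindent{\large\bf #1}\par\nopagebreak\vspace{2ex}\noindent\ignorespaces}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Chebyshev property

\vspace{1ex}
for two-dimensional Fuchsian systems}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\head{Abstract.}
Gavrilov and Iliev bounded the number of zeros, in a cut plane, of the
functions $PI_1+QI_2$ of prescribed growth, where $P,Q$ are real polynomials
and $(I_1,I_2)^\top$ solves a Fuchsian system from a two-parameter class.
We give a short proof of their theorem. The space of these functions does not
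change when the exponent at infinity is shifted by an integer. After a suitable
shift, Euler's integral places two generators in adjacent quadrants, up to a
common factor, and one application of Cauchy's theorem bounds the zeros.
The proof also lowers the accuracy in the theorem to one, the best possible
value, for every non-integer exponent.

\vspace{3mm}
\noindent
2020 MSC numbers: 34C08, 34M03, 33C05

\sect{1. Introduction}
Counting the limit cycles born from a period annulus often leads to counting
the zeros of
\begin{equation}\label{form}
I(h)=P(h)I_1(h)+Q(h)I_2(h),\qquad P,Q\in\R[h],
\end{equation}
where ${\bf I}=(I_1,I_2)^\top$ is a nonzero solution of a real system
\begin{equation}\label{sys}
{\bf I}(h)={\bf A}(h){\bf I}'(h).
\end{equation}
Gavrilov and Iliev [5] studied this problem under three hypotheses.

\vspace{2ex}
\noindent
(H1) {\it The matrix ${\bf A}'$ is constant, with two different real
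eigenvalues.}

\vspace{1ex}
\noindent
(H2) {\it The polynomial $\det{\bf A}$ has two real roots $h_0<h_1$, and
${\rm trace}\,{\bf A}=(\det{\bf A})'$.}

\vspace{1ex}
\noindent
(H3) {\it The solution ${\bf I}$ is holomorphic at $h_0$.}

\vspace{2ex}
\noindent
Write the eigenvalues of ${\bf A}'$ as $1/\lambda$ and $1/\mu$. The solution
${\bf I}$ continues analytically to ${\cal D}=\C\setminus[h_1,\infty)$. It is
unique up to a constant factor (Proposition 1), and we take it real on
$(-\infty,h_1)$. Zeros are always counted with multiplicity, and $[s]$ is the
integer part of $s$.

\head{Definition 1.} {\it A finite-dimensional real space $V$ of functions is
Chebyshev with accuracy $k$ in a set if no nonzero element of $V$ has more
than $\dim V-1+k$ zeros there. For $k=0$ it is called Chebyshev.}

\head{Definition 2.} {\it For $s\in\R$, the space $V_s$ consists of the
functions \eqref{form} which are $O(|h|^s)$ as $h\to\infty$ in each sector.}

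\head{Theorem 1.} {\it Let {\rm (H1)--(H3)} hold and let $s\in\R$. For
$\lambda\notin\Z$, the space $V_s$ is Chebyshev with accuracy one in
${\cal D}$. For $\lambda\in\Z$, it consists of all real polynomials of degree
at most $[s]$ divisible by $(h-h_0)(h-h_1)$.}

\vspace{2ex}
This contains Theorem 1 of [5], where the accuracy for $\lambda\notin\Z$ is
$1+[\lambda^*]$, with $\lambda^*=\max(|\lambda-1|,1-|\lambda-1|)$. The two
bounds agree for $0<\lambda<2$, and ours is smaller for all other
non-integer $\lambda$. Section 3 shows that it is attained.

The proof in [5] develops the method of Petrov [7]. It studies a Riccati
equation, uses the irreducibility of the monodromy group, applies the argument
principle twice, and compares the result with a case-by-case computation of
$\dim V_s$. None of these steps is needed here. Besides elementary analysis,
we use only Euler's integral for the hypergeometric function and the form of
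solutions near a regular singular point.

Several ingredients come from earlier work. The normal form and the second
order equation below are those of [5]; we derive them again. The idea of
examining the imaginary part of a ratio of solutions along the cut is
Petrov's. Formula \eqref{contig} is a classical contiguity relation, and
solutions with shifted exponents already occur in the appendix of [5], which
follows [8] and deals with real zeros. Half-plane properties of ratios of
hypergeometric functions are classically obtained from Gauss's continued
fraction; see [3]. Our last step, dividing by a polynomial that carries the
zeros and integrating, is standard in Pad\'e approximation of Markov
functions; compare [4, Lemmas 2.1 and 2.2]. The contribution of this note is
to shift the exponent before counting zeros. Both the sign condition and a
basis of $V_s$ can then be read off from Euler's integral.

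\sect{2. The Chebyshev property}
Put $t=(h-h_0)/(h_1-h_0)$, so that ${\cal D}$ becomes
$D=\C\setminus[1,\infty)$. This substitution and real linear changes of
${\bf I}$ preserve the hypotheses, the numbers $\lambda,\mu$ and the spaces
$V_s$. After diagonalizing ${\bf A}'$ we have
${\bf A}={\rm diag}(\lambda,\mu)^{-1}(t\,{\rm Id}-B)$, where $B=(b_{ij})$ is a
real matrix with eigenvalues $0$ and $1$. The trace condition reads
\[
\mu(t-b_{11})+\lambda(t-b_{22})=2t-1.
\]
Hence $\lambda+\mu=2$, and so $\lambda,\mu\notin\{0,1,2\}$. As
$b_{11}+b_{22}=1$ and $\lambda\ne\mu$, we also get $b_{11}=b_{22}=\frac12$.
Then $b_{12}b_{21}=\frac14$, and rescaling one coordinate makes
$b_{12}=b_{21}=-\frac12$. For ${\bf I}=(x,y)^\top$ the system is now
\begin{equation}\label{normal}
2\lambda x=(2t-1)x'+y',\qquad 2\mu y=x'+(2t-1)y'.
\end{equation}

For real $\nu\ne0,1$, consider also the equation
\begin{equation}\label{ode}
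t(t-1)u''=\nu(\nu-1)u.
\end{equation}
Substituting a power series shows that its solutions holomorphic at $0$ are
the multiples of
\[
u_\nu(t)=t\,F(1-\nu,\nu;2;t)=t+O(t^2),
\]
where $F$ is the Gauss hypergeometric function. The function $u_\nu$ is
holomorphic in $D$ and real on $(-\infty,1)$, and $u_\nu=u_{1-\nu}$.

\head{Proposition 1.} {\it Let $\lambda\ne0,1,2$ be real and $\mu=2-\lambda$.
The solutions of \eqref{normal} holomorphic at $0$ are exactly the multiples
of $(x,y)=(u_\lambda,u_\mu)$. They satisfy}
\begin{equation}\label{contig}
\mu y=\lambda(2t-1)x-2t(t-1)x'.
\end{equation}

\head{Proof.} Eliminating $y'$ by the first equation of \eqref{normal} turns
the second into \eqref{contig}. The derivative of \eqref{contig} is
\[
\mu\big((2t-1)x'+y'\big)=2\lambda x-2t(t-1)x''.
\]
So \eqref{normal} is equivalent to \eqref{contig} together with equation
\eqref{ode} for $x$, with $\nu=\lambda$. By the symmetry of \eqref{normal},
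$y$ then solves \eqref{ode} with $\nu=\mu$. If $x=u_\lambda$, then
\eqref{contig} gives $y=t+O(t^2)$, whence $y=u_\mu$. $\Box$

\vspace{2ex}
Let $M$ be the set of all functions \eqref{form}. The space $V_s$ depends only
on $M$ and $s$, so we are free to choose better generators of $M$.

\head{Proposition 2.} {\it If $\lambda\in\Z$, then $M=t(t-1)\R[t]$. Otherwise
\[
M=\R[t]\,u_{1-a}+\R[t]\,u_{1+a},\qquad
a={\rm dist}(\lambda,\Z)\in(0,\tfrac12].
\]}

\head{Proof.} Put $M_\nu=\R[t]\,u_\nu+\R[t]\,t(t-1)u_\nu'$. Clearly
$M_\nu=M_{1-\nu}$. For $\nu\ne0,1,2$, formula \eqref{contig} gives
\[
M_\nu=\R[t]\,u_\nu+\R[t]\,u_{2-\nu},
\]
and therefore $M_\nu=M_{2-\nu}=M_{\nu-1}$. It also shows that
$M=M_\lambda=M_\mu$.

If $\lambda\notin\Z$, one of $\lambda,\mu$ differs from $1-a$ by an integer,
so $M=M_{1-a}$. If $\lambda\in\Z$, one of $\lambda,\mu$ is at least $3$, so
$M=M_2$. It remains to note that $u_2=t(1-t)$. $\Box$

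\head{Proposition 3.} {\it Let $0<a\le\frac12$, $u=u_{1-a}$, $v=u_{1+a}$ and
$f=v/u$.

{\rm (i)} The only zero of $u$ in $D$ is the simple zero at $0$, so $f$ is
holomorphic in $D$. The restriction of $f$ to the upper half-plane extends
continuously to the closed half-plane, where $\im f\le0$.

{\rm (ii)} As $t\to\infty$, we have $f\to\infty$ and $f/t\to0$, uniformly in
each sector.}

\head{Proof.} Euler's formula [2, (15.6.1)] states that
\[
F(\alpha,\beta;\gamma;t)=\frac{\Gamma(\gamma)}{\Gamma(\beta)\Gamma(\gamma-\beta)}
\int_0^1\tau^{\beta-1}(1-\tau)^{\gamma-\beta-1}(1-t\tau)^{-\alpha}\,d\tau
\]
for $\gamma>\beta>0$ and $t\in D$, with principal powers. Setting
$1/c=\Gamma(1-a)\Gamma(1+a)$, we get
\[
u=ctJ_-,\qquad v=ctJ_+,\qquad\text{where}\quad
J_\pm=\int_0^1w^{\pm a}\,d\tau,\quad w=\frac{\tau(1-t\tau)}{1-\tau}.
\]

(i) By conjugation symmetry, it is enough to consider $t\in D$ with
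$\im t\ge0$. Then $-\pi<\arg w\le0$. Since $a\le\frac12$, the values $w^{-a}$
lie in the closed first quadrant and the values $w^a$ in the closed fourth
quadrant. The same holds for their integrals $J_-$ and $J_+$. Moreover,
\[
\re J_-+\im J_-\ \ge\ \int_0^1|w|^{-a}\,d\tau\ \ge\
(1+|t|)^{-a}\int_0^1\Big(\frac{1-\tau}{\tau}\Big)^a d\tau.
\]
Thus $J_-$ stays away from zero on bounded sets, and $f=J_+/J_-$ has
$\im f\le0$.

The functions $u,v$ continue analytically from the upper half-plane across
every real point except $1$. The exponents of \eqref{ode} at $1$ are $0$ and
$1$, so each solution has the form $\xi(t)+\eta(t)(1-t)\log(1-t)$ with
$\xi,\eta$ holomorphic at $1$ [1, Chapter 4]. Hence $J_\pm$ extend
continuously to the real axis, and by the lower bound on $J_-$ so does $f$.

(ii) Infinity is a regular singular point of \eqref{ode} with real exponents.
So each nonzero solution is asymptotic to some $Ct^\rho(\log t)^k$, with
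$C\ne0$, $\rho\in\R$, $k\in\Z$, uniformly in each sector [1, Chapter 4]. The
same is then true of $f$, and it suffices to check the two limits on the ray
$t=-r$, $r\to+\infty$.

On this ray $w$ increases to $+\infty$. Hence $J_+\to\infty$ while $J_-$
decreases, and $f\to\infty$. On the other hand, $w/r$ decreases to
$\tau^2/(1-\tau)$. Therefore in
\begin{equation}\label{ray}
\frac{f(-r)}{r}=r^{2a-1}\,
\frac{\int_0^1(w/r)^{a}\,d\tau}{\int_0^1(w/r)^{-a}\,d\tau}
\end{equation}
the upper integral decreases, and the lower one increases to
$\int_0^1\tau^{-2a}(1-\tau)^a\,d\tau$. If $a<\frac12$, then $r^{2a-1}\to0$.
If $a=\frac12$, the last integral is infinite. In both cases
$f(-r)/r\to0$.~$\Box$

\head{Proof of Theorem 1.} For $\lambda\in\Z$ the result is immediate from
Proposition 2. Let $\lambda\notin\Z$. By the same proposition, $M$ is spanned
over $\R$ by the sequence
\begin{equation}\label{basis}
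u,\quad v,\quad tu,\quad tv,\quad t^2u,\quad t^2v,\quad\ldots
\end{equation}
By Proposition 3(ii), each term is negligible at infinity compared with the
next. A nontrivial linear combination is therefore asymptotic to its last
nonzero summand. Only finitely many terms are $O(|t|^s)$, so the first
$n=\dim V_s$ terms form a basis of $V_s$. A nonzero $I\in V_s$ can thus be
written as
\[
I=u\,(P+Qf),\qquad 2\deg P\le n-1,\quad 2\deg Q\le n-2.
\]
Since $u$ has exactly one zero in $D$, we must show that $P+Qf$ has fewer
than $n$. This is clear if $Q\equiv0$.

Suppose that $Q\not\equiv0$ and that $P+Qf$ has at least $n$ zeros in $D$. Its
non-real zeros come in conjugate pairs. So there is a monic real polynomial
$W$ of degree at least $n$, with all its roots in $D$, such that $(P+Qf)/W$ is
holomorphic in $D$. In particular, $W>0$ on $[1,\infty)$. Consider
\[
G=\frac{Q\,(P+Qf)}{W}\not\equiv0
\]
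in the upper half-plane. By Proposition 3(i), $G$ is continuous up to the real
axis, and
\[
\im G=0\ \ \text{on }(-\infty,1),\qquad
\im G=\frac{Q^2}{W}\,\im f\le0\ \ \text{on }[1,\infty).
\]
The polynomials $PQ$ and $Q^2$ have degree at most $n-2$, and $f=o(|t|)$, so
$G=o(1/|t|)$. Cauchy's theorem for the upper half-disc of radius $R$ now gives
\[
\int_{-R}^R\im G(t)\,dt\to0\qquad(R\to\infty).
\]
The integrand is continuous and nonpositive, so it vanishes identically. The
harmonic function $\im G$ is then zero on the real axis and at infinity, hence
everywhere by the maximum principle. Thus $G$ is constant, and the constant is
$0$ because $G$ vanishes at infinity. This contradiction proves the
theorem.~$\Box$

\sect{3. The applications}
The systems to which [5] applies its theorem all have
$\frac12\le\lambda\le\frac32$, so the bounds on limit cycles obtained there
are unchanged. For general $\lambda$, Theorem 1 gives the exact maximal number
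of zeros.

\head{Corollary 1.} {\it Let $\lambda\notin\Z$ and $n=\dim V_s\ge1$. Then
$V_s$ is Chebyshev in ${\cal D}\setminus\{h_0\}$, and in particular in
$(-\infty,h_0)$ and in $(h_0,h_1)$. Some function in $V_s$ has exactly $n$
zeros in ${\cal D}$, so the accuracy in Theorem 1 cannot be lowered.}

\head{Proof.} Every function in $V_s$ vanishes at $h_0$, which leaves at most
$n-1$ other zeros. By linear algebra, some nonzero function in $V_s$ vanishes
at any $n-1$ given points of $(h_0,h_1)$. $\Box$

\vspace{2ex}
The appendix of [5] obtains the Chebyshev property in $(-\infty,h_0)$ by a
Sturm type argument when $|\lambda-\mu|<1$. Corollary 1 shows that the
property holds without this restriction.

\head{Remark 1.} The value of $\dim V_s$ was not needed above, but it can be
read off from \eqref{basis}. The limits of the two integrals in \eqref{ray}
show that $|v|\asymp|t|^{1+a}$, and that $|u|\asymp|t|^{1-a}$ if $a<\frac12$.
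If $a=\frac12$, the equation for $u$ has equal exponents at infinity and
$|u|/|t|^{1/2}\to\infty$, so $|u|\asymp|t|^{1/2}\log|t|$. Hence, for
$s\ge\frac12$,
\[
\dim V_s=\begin{cases}
2s-1,&\text{if }a=\frac12\text{ and }s-\frac12\in\Z,\\
[s+a]+[s-a],&\text{otherwise},
\end{cases}
\]
in agreement with [5, Proposition 4].

\vspace{4ex}
\noindent
{\bf References}

\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item E.A. Coddington, N. Levinson, {\em Theory of Ordinary Differential
Equations}, McGraw-Hill, New York (1955).
\item {\em Digital Library of Mathematical Functions}, NIST, Chapter 15,
https://dlmf.nist.gov/15.
\item A. Dyachenko, D. Karp, Ratios of the Gauss hypergeometric functions with
parameters shifted by integers: part I, arXiv:2103.13312.
\item U. Fidalgo Prieto, G. L\'opez Lagomasino, Nikishin systems are perfect.
Case of unbounded and touching supports, arXiv:1009.1922.
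\item L. Gavrilov, I.D. Iliev, Two dimensional Fuchsian systems and the
Chebyshev property, arXiv:math/0111236; {\em J. Differential Equations}
{\bf 191} (2003), 105--120. Statements are cited from the arXiv version.
\item G.S. Petrov, The Chebyshev property of elliptic integrals,
{\em Funct. Anal. Appl.} {\bf 22} (1988), no.~1.
\item G.S. Petrov, On the nonoscillation of elliptic integrals,
{\em Funct. Anal. Appl.} {\bf 31} (1997), no.~4.
\end{enumerate}

\end{document}
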